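\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\cP{{\mathcal P}}
\def\N{{\mathcal N}}
\def\vv{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Small singular values of polynomial sampling matrices]{Small singular values of polynomial sampling matrices and the necessity of logarithmic oversampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be any probability measure on $\R^d$ for which the polynomials of degree at most $p$ form an $n$-dimensional subspace of $L^2(\mu)$. Evaluate an orthonormal basis of this subspace at $m$ i.i.d.\ points with any distribution, and weight the rows in any way, possibly after seeing the points. We show that the resulting matrix $A$ obeys
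\[
s_{n+1-l}(A)\le \vv s_1(A),\qquad 1\le l\le \frac nD e^{-Dm/n},\quad D=\Big(C\log\frac e\vv\Big)^d,
\]
outside an event of probability $e^{-l}$. Hence, for fixed $d$, well-conditioned polynomial least squares needs order $n\log n$ i.i.d.\ samples for every measure $\mu$, which matches the bound of Cohen and Migliorati. The lower bound extends to all $L^q$ norms and to norming sets.
\end{abstract}

\maketitle

\section{Introduction}

Let $\phi_1,\dots,\phi_n$ be an orthonormal system in $L^2(\mu)$. Points $x_1,\dots,x_m$ and weights $w=(w_1,\dots,w_m)\in[0,\infty)^m$ determine the $m\times n$ sampling matrix
\begin{equation}\label{defA}
A(w)=\big(\sqrt{w_i}\,\phi_j(x_i)\big)_{i\le m,\ j\le n}.
\end{equation}
We write $s_1\ge\dots\ge s_n$ for the square roots of the eigenvalues of $A^TA$. The ratio $s_1/s_n$ governs the stability of weighted least squares in the span of the $\phi_j$, and a basic problem is to find how many random points keep it bounded. Rudelson's inequality \cite{Rud} and the matrix Chernoff bounds \cite{AW} lead to a general answer. Following \cite{CDL,HD}, Cohen and Migliorati \cite{CM} proved that $Cn\log n$ i.i.d.\ points are always enough, if they are drawn with density $n^{-1}\sum_j\phi_j^2$ with respect to $\mu$. For discrete $\mu$ this is leverage score sampling. If the points may depend on each other, then $Cn$ of them suffice, see \cite{BSS,CP,DC,LT}.

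For i.i.d.\ points, the need for the logarithm depends on the system. It is needed for functions with disjoint supports, by the coupon collector problem. It is not needed when the rows of $A$ are log-concave or have sufficiently regular marginals \cite{ALPT,SV}, and a small ball condition removes it from the lower bound for $s_n$ \cite{KM}. This leaves the question for the spaces to which the method is mainly applied, those of polynomials of bounded degree. Is there a measure $\mu$ for which a suitable sampling density, or a suitable choice of weights, removes the logarithm?

A negative answer can be deduced for some very regular measures. Stable sampling families on the circle and on the sphere cannot have large holes \cite{OS,Mar}, while random points do leave such holes \cite{RS}. The same reasoning applies whenever localized polynomial kernels are available, as they are for Jacobi weights \cite{PX}. These arguments rely on the explicit geometry of the measure. For real algebraic varieties and convex domains, Berman and Ortega-Cerd\`a \cite{BO} obtained necessary density conditions of Landau type, which force only a linear number of points. We are not aware of any superlinear lower bound for a general measure, even on the real line.

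Here we answer the question for all measures. No regularity is imposed on $\mu$, and the sampling distribution need not be related to it. The setting is as follows.

\begin{assumption}\label{as}
Let $d,p\ge1$ be integers and let $1\le q<\infty$. Let $\mu$ be a Borel probability measure on $\R^d$ such that all polynomials of degree at most $p$ are in $L^q(\mu)$. Let $X$ be the common zero set of those polynomials of degree at most $p$ that vanish $\mu$-almost everywhere. Let $\cP$ be the space of restrictions to $X$ of real polynomials of degree at most $p$, and let $n=\dim\cP$. The points $x_1,\dots,x_m$ are i.i.d.\ with an arbitrary law $\rho$ on $X$.
\end{assumption}

When $q=2$, the matrix $A(w)$ is formed from an orthonormal basis of $\cP\subset L^2(\mu)$.

\begin{definition}\label{stable}
Let $\kappa>1$. The points $x_1,\dots,x_m$ are called $\kappa$-stable in $L^q(\mu)$ if there are weights $w_i\ge0$ such that the Marcinkiewicz--Zygmund inequalities
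\[
\kappa^{-1}\|f\|_{L^q(\mu)}\le\Big(\sum_{i=1}^m w_i|f(x_i)|^q\Big)^{1/q}\le\|f\|_{L^q(\mu)}
\]
hold for all $f\in\cP$. We denote by $m_q(\mu,p,\kappa)$ the least $m$ for which some law $\rho$ produces $\kappa$-stable points with probability at least $1/2$.
\end{definition}

\begin{remark}{\rm
If $\mu$ is not carried by an algebraic hypersurface, then $X=\R^d$ and $n=\binom{p+d}{d}$. Assumption \ref{as} also covers fractal measures, measures on spheres, tori and other varieties, and finite data sets. The restriction to $X$ costs nothing, because the upper inequality in Definition \ref{stable}, required for all polynomials of degree at most $p$, would give weight zero to any point outside $X$.}
\end{remark}

For $0<\vv<1$ we put
\begin{equation}\label{defD}
D(\vv)=\Big(C_0\log\frac e\vv\Big)^d,\qquad C_0=4\cdot10^5.
\end{equation}
No attempt is made to optimize $C_0$. Our main result is the following.

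\begin{theorem}{\rm (Upper bound for the small singular values)}\label{main}
Let Assumption \ref{as} hold with $q=2$. Let $0<\vv<1$ and $D=D(\vv)$. Then for every integer $l$ with $1\le l\le \frac nD e^{-Dm/n}$,
\[
\P\Big(s_{n+1-l}(A(w))\le\vv\, s_1(A(w))\ \text{ for all } w\in[0,\infty)^m\Big)\ge1-e^{-l}.
\]
\end{theorem}

\begin{remark}{\rm
Let $d$ and the ratio $m/n$ be fixed, and let $n\to\infty$. Choosing $\vv$ so that $Dm/n=\frac12\log n$, we see that with probability tending to one every weighting has condition number at least $\exp(c(\log n)^{1/d})$. Here $c>0$ depends only on $m/n$.}
\end{remark}

The same construction works in every $L^q$, with constants that do not depend on $q$.

\begin{theorem}{\rm (Lower bound for the number of i.i.d.\ samples)}\label{Lq}
Let Assumption \ref{as} hold, let $\kappa>1$ and $D=D(1/\kappa)$. If $D\le n$, then
\[
\P\big(x_1,\dots,x_m\text{ are $\kappa$-stable in }L^q(\mu)\big)\le\exp\Big(-\frac nD e^{-Dm/n}\Big).
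\]
In all cases, $m_q(\mu,p,\kappa)\ge n\log n/(2D)$.
\end{theorem}

Combining this with \cite{CM} determines the sample size for least squares.

\begin{corollary}{\rm (Sample size of i.i.d.\ polynomial least squares)}\label{size}
There is an absolute constant $C$ such that, under Assumption \ref{as} with $q=2$ and $n\ge2$, for all $\kappa\ge2$,
\[
\frac{n\log n}{(C\log\kappa)^d}\le m_2(\mu,p,\kappa)\le Cn\log n .
\]
The dependence on $\kappa$ in the lower bound is optimal. If $\mu$ is the product Chebyshev measure on $[-1,1]^d$, then
\[
m_2(\mu,p,\kappa)\le C_d\,\frac{n\log n}{(\log\kappa)^d}
\]
for all $\kappa\ge\kappa_0(d)$ and $p\ge p_0(d,\kappa)$.
\end{corollary}

\begin{remark}{\rm
For fixed $\kappa$ the lower bound is superlinear as long as $d\le c_\kappa\log\log n$. We do not determine the optimal dependence on $d$. Some dependence is unavoidable: for $p=1$ and Gaussian $\mu$, a sample of size $Cn$ is enough. Note also that these results concern stability on the whole space $\cP$, and not the error for a single function fixed in advance.}
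\end{remark}

With the usual unbiased weights, we can count the small singular values from both sides. Let $\N_\vv(A)$ be the number of indices $j\le n$ with $s_j(A)\le\vv$.

\begin{corollary}{\rm (Number of small singular values)}\label{count}
Let Assumption \ref{as} hold with $q=2$ and $\mu\ll\rho$, and take $w_i=\frac1m\frac{d\mu}{d\rho}(x_i)$. If $0<\vv\le1/2$ and $D=D(\vv)\le n$, then
\[
\E\,\N_\vv(A)\ge\frac nD e^{-Dm/n}.
\]
If $d\rho=n^{-1}\sum_j\phi_j^2\,d\mu$, then also $\E\,\N_\vv(A)\le ne^{-m/(3n)}$.
\end{corollary}

Letting $q\to\infty$ gives a statement for the uniform norm.

\begin{corollary}{\rm (Random norming sets)}\label{norming}
Let $S\subset\R^d$ be compact, and let $n$ be the dimension of the space of polynomials of degree at most $p$ on $S$. Let $x_1,\dots,x_m$ be i.i.d.\ points of $S$, and let $\kappa\ge1$. Suppose that with probability at least $1/2$, all such polynomials satisfy $\max_S|f|\le\kappa\max_i|f(x_i)|$. Then $m\ge n\log n/(2D)$, where $D=D(1/(2\kappa))$.
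\end{corollary}

Section 2 collects the tools. Section 3 contains the construction of localized polynomials and the proof of Theorem \ref{main}. The remaining statements are derived in Section 4.

\section{Notation and Preliminaries}

The letters $c,C$ stand for positive absolute constants, and subscripts indicate dependence on parameters. Logarithms are natural. The Euclidean norm is $\|\cdot\|$, and $\preceq$ is the positive semidefinite order. For $Y\subset\R^d$ and an integer $j\ge0$,
\begin{itemize}
\item $\cP_j(Y)$ is the space of restrictions to $Y$ of polynomials of degree at most $j$;
\item $N_j(Y)=\dim\cP_j(Y)$.
\end{itemize}
Thus $\cP=\cP_p(X)$ and $n=N_p(X)$. The set $X$ is closed and contains $\supp\mu$. For $j\le p$, an element of $\cP_j(X)$ that vanishes on $\supp\mu$ is zero.

\subsection{Dimension estimates}
The only property of polynomials that we need, apart from the additivity of degrees, is a growth bound that is uniform over all subsets of $\R^d$. It is a standard consequence of the theory of leading monomials, and the appendix contains a proof.

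\begin{lemma}\label{hilbert}
For all $Y\subset\R^d$ and all integers $j\ge0$, $r\ge1$,
\[
N_j(Y)\le r^dN_{\lfloor j/r\rfloor}(Y).
\]
\end{lemma}

It will be combined with two classical facts about families of vectors.

\begin{theorem}{\rm (Rado--Horn \cite{Horn,Rado})}\label{RH}
Let $u_1,\dots,u_k$ be vectors and let $K\ge1$ be an integer. Suppose that $|J|\le K\dim{\rm span}(u_j)_{j\in J}$ for all $J\subset\{1,\dots,k\}$. Then the family can be partitioned into $K$ linearly independent subfamilies, some of which may be empty.
\end{theorem}

\begin{lemma}{\rm (Welch bound \cite{Welch})}\label{welch}
Let $\sigma$ be a finite measure on a set $F$, and let $\zeta$ be a measurable map from $F$ to the unit sphere of a Euclidean space of dimension at most $N$. Then
\[
\int_F\int_F\langle\zeta(x),\zeta(t)\rangle^2\,d\sigma(x)\,d\sigma(t)\ge\frac{\sigma(F)^2}{N}.
\]
\end{lemma}
\begin{proof}
The left side is $\tr Q^2$ for $Q=\int_F\zeta\zeta^Td\sigma$, and $\tr Q=\sigma(F)$. Apply the Cauchy--Schwarz inequality to the eigenvalues of $Q$.
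\end{proof}

\subsection{Sampling theorems}
We first record a version of the coupon collector estimate for overlapping sets.

\begin{lemma}\label{cover}
Let $(T,\sigma)$ be a measure space with $1/2\le\sigma(T)\le1$, and let $(B_t)_{t\in T}$ be a jointly measurable family of subsets of $X$. Let $0<\beta\le1/16$. Suppose that
\[
\sigma\{t:x\in B_t\}\le\beta\ \text{ for all }x\in X,\qquad \rho(B_t)\le4\beta\ \text{ for all }t\in T.
\]
Let $E$ be the set of $t\in T$ such that $B_t$ contains none of $x_1,\dots,x_m$. Then
\[
\P\Big(\sigma(E)\le\tfrac14e^{-16\beta m}\Big)\le\exp\Big(-\frac{e^{-16\beta m}}{4\beta}\Big).
\]
\end{lemma}
\begin{proof}
Let $W_i$ be the measure of the set of $t$ for which $B_t$ misses $x_1,\dots,x_i$. The decrement $W_{i-1}-W_i$ lies in $[0,\beta]$. By Fubini's theorem, its mean given $x_1,\dots,x_{i-1}$ is at most $4\beta W_{i-1}$. Since $e^y\le1+2y$ on $[0,1]$, for $0\le\theta\le1/\beta$ we get
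\[
\E e^{-\theta W_i}\le\E\big[e^{-\theta W_{i-1}}(1+8\beta\theta W_{i-1})\big]\le\E e^{-\theta(1-8\beta)W_{i-1}}.
\]
Iterate this from $\theta=1/\beta$, and use $W_0\ge1/2$ and $1-8\beta\ge e^{-16\beta}$. The result is $\E e^{-W_m/\beta}\le\exp(-e^{-16\beta m}/(2\beta))$. Markov's inequality finishes the proof.
\end{proof}

The next two theorems are used only to show that our bounds are sharp.

\begin{theorem}{\rm (Cohen--Migliorati \cite{CM})}\label{CMthm}
Let $d\rho=n^{-1}\sum_j\phi_j^2\,d\mu$ and $w_i=\frac1m\frac{d\mu}{d\rho}(x_i)$. Then
\[
\P\big(\|A^TA-I\|_{\rm op}>1/2\big)\le2ne^{-cm/n}.
\]
\end{theorem}

\begin{theorem}{\rm (Kovrijkine \cite{Kov})}\label{kov}
Let $\Omega\subset\R^d$ be measurable, and suppose that $|\Omega\cap Q|\ge\gamma|Q|$ for every axis-parallel cube $Q$ of side $a$. If the Fourier transform of $F\in L^2(\R^d)$ is supported in an axis-parallel cube of side $b$, then
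\[
\|F\|_{L^2(\Omega)}\ge(\gamma/C^d)^{Cd(1+ab)}\|F\|_{L^2(\R^d)}.
\]
\end{theorem}

\section{Proof of Theorem \ref{main}}

We begin with an outline. The aim is to find a coupon collector problem inside $\cP$. We construct sets $B_t$ with small overlap, each of which carries almost all the mass of some polynomials. If many of these sets contain no sample point, then the corresponding polynomials force many small singular values.

Three difficulties have to be overcome. First, a general measure comes with no metric in which to define $B_t$. We map $\R^d$ to a sphere by a vector $z$ of polynomials of low degree, followed by normalization, and we let the $B_t$ be preimages of pairs of opposite caps. The test polynomials are $v(x)\langle z(x),z(t)\rangle^h$, suitably normalized. The Welch bound and Lemma \ref{hilbert} show that they have enough mass.

Second, the sets overlap little only if $z/\|z\|$ is spread out under the mass distribution of the functions $v\|z\|^h$, and this distribution itself depends on $z$. We choose both at once by minimizing a determinantal integral. The factors $v$ then appear as multiples of Lagrange polynomials, that is, of the system biorthogonal to a set of point evaluations. This step is related to the radial isotropic position of Barthe and Forster \cite{Bar,For} and to balanced metrics \cite{Don}.

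Third, the weights are arbitrary. We bound the tails of the test polynomials by averages of powers of other elements of $\cP$. The bound on $s_1$ then controls the tails for all weights at once.

The construction is summarized in the following deterministic statement. We formulate it for every $q$, since it is used again in Section 4.

\medskip
\noindent{\bf Claim.} {\it Let $\mu,X,\cP,n,q$ be as in Assumption \ref{as}. Let $0<\vv<1$, and put
\[
\beta=\frac{D(\vv)}{16n},\qquad M_0=\frac1{4q^dn}.
\]
There are a probability measure $\sigma$ on $X$, a set $T_0\subset X$ with $\sigma(T_0)\ge3/4$, a finite measure $\tau$ on $\cP$, and jointly measurable families of sets $B_t\subset X$ and polynomials $f_{t,v}\in\cP$, with the following properties.
\begin{enumerate}
\item[(a)] $\sigma\{t:x\in B_t\}\le\beta$ for every $x\in X$.
\item[(b)] For $t\in T_0$, the quantity $M(t):=\int\|f_{t,v}\|_{L^q(\mu)}^q\,d\tau(v)$ lies in $[M_0,1]$.
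\item[(c)] Let $t\in T_0$. Let $\nu$ be a measure on $X$ such that $\nu(B_t)=0$ and $\|f\|_{L^q(\nu)}\le\|f\|_{L^q(\mu)}$ for all $f\in\cP$. Then
\[
\int\|f_{t,v}\|_{L^q(\nu)}^q\,d\tau(v)\le\tfrac12\vv^qM(t).
\]
\item[(d)] If $q=2$, then for all $g\in\cP$,
\[
\iint\langle g,f_{t,v}\rangle_{L^2(\mu)}^2\,d\tau(v)\,d\sigma(t)\le\tfrac13\beta M_0\|g\|_{L^2(\mu)}^2.
\]
\end{enumerate}}

\begin{proof}[Proof of Theorem \ref{main}, given the claim]
Since $l\ge1$, we have $D\le n$, and so $\beta\le1/16$. By (a) and Fubini's theorem, $\int\rho(B_t)\,d\sigma(t)\le\beta$. Hence the set
\[
T=\{t\in T_0:\rho(B_t)\le4\beta\}
\]
has $\sigma(T)\ge1/2$. Let $E$ be the set of $t\in T$ for which $B_t$ contains no sample point. Lemma \ref{cover} gives
\begin{equation}\label{empty}
\P\Big(\sigma(E)\le\tfrac14e^{-Dm/n}\Big)\le\exp\Big(-\frac{4n}De^{-Dm/n}\Big).
\end{equation}
So far the value of $q$ has played no role.

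Now let $q=2$, identify $\cP$ with $\R^n$ through the basis $(\phi_j)$, and define
\[
\Gamma=\int_E\int f_{t,v}f_{t,v}^T\,d\tau(v)\,d\sigma(t).
\]
By (b) and (d),
\begin{equation}\label{gamma}
\tr\Gamma=\int_EM\,d\sigma\ge M_0\sigma(E),\qquad 0\preceq\Gamma\preceq\tfrac13\beta M_0I.
\end{equation}
Let $A=A(w)$ for any $w$, and let $\Pi$ be the spectral projection of $A^TA$ for the interval $[0,\vv^2]$. Then $\Pi\succeq I-\vv^{-2}A^TA$ and $\Pi$ has rank $\N_\vv(A)$. Therefore
\begin{equation}\label{trace}
\tfrac13\beta M_0\,\N_\vv(A)\ge\tr(\Pi\Gamma)\ge\tr\Gamma-\vv^{-2}\tr(A^TA\Gamma).
\end{equation}

If $A=0$ there is nothing to prove. Otherwise rescale $w$ so that $s_1(A)=1$. The measure $\nu=\sum_iw_i\delta_{x_i}$ satisfies $\|f\|_{L^2(\nu)}=\|Af\|$, so (c) applies to it for every $t\in E$. This gives $\tr(A^TA\Gamma)\le\frac12\vv^2\tr\Gamma$. From \eqref{gamma} and \eqref{trace} we get
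\[
\N_\vv(A)\ge\sigma(E)/\beta .
\]
The right side does not depend on $w$. By \eqref{empty}, it exceeds $\frac{4n}De^{-Dm/n}\ge l$ with probability at least $1-e^{-l}$.
\end{proof}

It remains to carry out the construction.

\begin{proof}[Proof of the claim]
We fix the parameters
\[
h=3+\Big\lceil\log\frac1\vv\Big\rceil,\qquad b=\Big\lfloor\frac p2\Big\rfloor,\qquad a=\Big\lfloor\frac bh\Big\rfloor,
\]
\[
k=N_b(X),\qquad K=h^d,\qquad \lambda=\frac{2(2h)^d}n,\qquad \eta=\frac{3^{-d}}{12}.
\]
Then $4\le h\le4\log(e/\vv)$, $ah\le p/2$ and $ah+b\le p$. Lemma \ref{hilbert} gives $k\ge2^{-d}n$. Since $16\cdot288\cdot72\le C_0$, we also have
\begin{equation}\label{beta}
\frac\lambda{\eta^2}=\frac{288\,(18h)^d}n\le\beta .
\end{equation}

\medskip
{\bf Step 1. Choice of the embedding.}

Let $u(x)$ be the vector of all monomials of degree at most $a$. It never vanishes, since one of its entries is $1$. Let $\psi_1,\dots,\psi_k$ be a basis of $\cP_b(X)$, and for $y\in X^k$ put $\Delta(y)=\det(\psi_i(y_j))_{i,j\le k}$. For a positive definite matrix $H\preceq I$ define
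\[
Z(H)=\int_{X^k}|\Delta(y)|^q\prod_{j=1}^k\big(u(y_j)^THu(y_j)\big)^{qh/2}\,d\mu^{\otimes k}(y).
\]
Up to a constant factor, each $|\psi_i|\,\|u\|^h$ is bounded by a finite sum of absolute values of polynomials of degree at most $p$. Expanding the determinant, we see that $Z(I)<\infty$. By dominated convergence, $Z$ is continuous.

\medskip
{\bf Step 1.1. Lower bound for $Z(H)$.}

We show that there is $c_*>0$, independent of $H$, such that
\begin{equation}\label{coercive}
Z(H)\ge c_*(\det H)^{qhK/2}\qquad\text{whenever }0\prec H\preceq I.
\end{equation}
The constant $c_*$ may depend on all the data, and it will not enter the final estimates.

Fix $y$ with $\Delta(y)\ne0$. For $J\subset\{1,\dots,k\}$ let $Y_J=\{y_j:j\in J\}$. Elements of $\cP_b(X)$ take arbitrary values at $y_1,\dots,y_k$, so Lemma \ref{hilbert} gives
\[
|J|=N_b(Y_J)\le KN_a(Y_J)=K\dim{\rm span}\big(u(y_j)\big)_{j\in J}.
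\]
By Theorem \ref{RH}, the vectors $u(y_j)$ split into $K$ linearly independent subfamilies. Let $U$ be the matrix whose columns form one of them, indexed by $J$, and let the columns of $Q$ be an orthonormal basis of its range. By Hadamard's inequality,
\begin{align*}
\prod_{j\in J}u(y_j)^THu(y_j)&\ge\det(U^THU)\\
&=\det(U^TU)\det(Q^THQ)\ge\det(U^TU)\det H .
\end{align*}
The last step uses Cauchy interlacing and the fact that all eigenvalues of $H$ are at most $1$. For an empty subfamily the inequality reads $1\ge\det H$. Multiplying over the $K$ subfamilies, we find that
\[
c(y):=\inf_{0\prec H\preceq I}(\det H)^{-K}\prod_{j=1}^ku(y_j)^THu(y_j)>0 .
\]
The function $c$ is upper semicontinuous, and hence measurable. The $\psi_i$ are linearly independent on $\supp\mu$, so $\Delta$ is nonzero at some point of $(\supp\mu)^k$. By continuity it is nonzero on a set of positive measure. Thus \eqref{coercive} holds with $c_*=\int|\Delta|^qc^{qh/2}\,d\mu^{\otimes k}$.

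\medskip
{\bf Step 1.2. The minimizer and the measure $\sigma$.}

By \eqref{coercive}, the function $Z(H)(\det H)^{-qhK}$ tends to infinity as $\det H\to0$. It therefore attains its minimum on $\{0\prec H\preceq I\}$. From now on $H$ is a minimizer. Put
\[
z(x)=H^{1/2}u(x),\qquad \xi(x)=\frac{z(x)}{\|z(x)\|},\qquad G(x,t)=\langle\xi(x),\xi(t)\rangle .
\]
Let $\pi$ be the probability measure on $X^k$ obtained by normalizing the integrand of $Z(H)$. It is invariant under permutations of the coordinates. Let $\sigma$ be its one-point marginal. Then
\begin{equation}\label{sigma}
d\sigma(x)=\|z(x)\|^{qh}\Big(\int|v(x)|^q\,d\tau(v)\Big)d\mu(x),
\end{equation}
where $\tau$ is the finite measure on $\cP_b(X)$ that is the image of
\[
Z(H)^{-1}\prod_{j=2}^k\|z(y_j)\|^{qh}\,d\mu(y_j)
\]
under the map $(y_2,\dots,y_k)\mapsto\Delta(\,\cdot\,,y_2,\dots,y_k)$.

For $q=2$ we use a more convenient $\tau$. Let $v_1,\dots,v_k$ be a basis of $\cP_b(X)$ that is orthonormal for the measure $\|z\|^{2h}d\mu$. With respect to the $k$-th power of this measure, $\pi$ has density $\det(v_i(y_j))^2/k!$. Expanding the determinant and integrating out $y_2,\dots,y_k$ leaves $k^{-1}\sum_iv_i(y_1)^2$. So \eqref{sigma} also holds with $\tau=k^{-1}\sum_i\delta_{v_i}$, and we make this choice when $q=2$.

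\medskip
{\bf Step 1.3. The first order condition.}

Let $\theta$ be a unit vector and let $0\le\delta<1$. The matrix
\[
H_\delta=H^{1/2}(I-\delta\theta\theta^T)H^{1/2}
\]
satisfies $0\prec H_\delta\preceq I$ and $\det H_\delta=(1-\delta)\det H$. Moreover $u^TH_\delta u=\|z\|^2(1-\delta\langle\xi,\theta\rangle^2)$. By the minimality of $H$,
\[
\int\prod_{j=1}^k\big(1-\delta\langle\xi(y_j),\theta\rangle^2\big)^{qh/2}d\pi(y)=\frac{Z(H_\delta)}{Z(H)}\ge(1-\delta)^{qhK}.
\]
Equality holds at $\delta=0$. Comparing the right derivatives there gives
\begin{equation}\label{iso}
\int\langle\xi(x),\theta\rangle^2\,d\sigma(x)\le\frac{2K}k\le\lambda\qquad\text{for every unit vector }\theta .
\end{equation}

\medskip
{\bf Step 2. The localized polynomials.}

For $t\in X$ and $v\in\cP_b(X)$ define
\[
B_t=\{x\in X:|G(x,t)|>\eta\},\qquad f_{t,v}(x)=v(x)\langle z(x),\xi(t)\rangle^h .
\]
The degree of $f_{t,v}$ is at most $b+ah\le p$, so $f_{t,v}\in\cP$. Applying \eqref{iso} with $\theta=\xi(x)$, then Markov's inequality and \eqref{beta}, we obtain (a).

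\medskip
{\bf Step 2.1. Lower bound for the mass.}

By \eqref{sigma},
\[
M(t)=\int|G(x,t)|^{qh}\,d\sigma(x)\le1 .
\]
Let $j=\lceil qh/2\rceil$, so that $qh\le2j$ and $j\le qh$. The unit vector $\zeta(x)=\xi(x)^{\otimes j}$ is a multiple of $z(x)^{\otimes j}$, whose coordinates are polynomials of degree at most $aj\le qp/2$. So the vectors $\zeta(x)$, $x\in X$, span a space of dimension at most $N_{aj}(X)$. Lemma \ref{hilbert} with $r=\lceil q/2\rceil\le q$ bounds this dimension by $q^dn$.

Let $F=\{t:M(t)<M_0\}$. Since $|G|^{qh}\ge G^{2j}$, Lemma \ref{welch} gives
\[
\frac{\sigma(F)^2}{q^dn}\le\int_F\int_FG(x,t)^{2j}\,d\sigma(x)\,d\sigma(t)\le\int_FM\,d\sigma\le\frac{\sigma(F)}{4q^dn}.
\]
Thus $\sigma(F)\le1/4$, and (b) holds with $T_0=X\setminus F$.

\medskip
{\bf Step 2.2. Upper bound for the tails.}

Let $t$ and $\nu$ be as in (c), and put
\[
R_v(x)=|v(x)|^q\,\|z(x)\|^{qh}\,|G(x,t)|^{2q}.
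\]
Outside $B_t$, and hence $\nu$-almost everywhere, $|f_{t,v}|^q\le\eta^{q(h-2)}R_v$. For a standard Gaussian vector $\gamma$, consider
\[
g_\gamma(x)=v(x)\langle z(x),\xi(t)\rangle^2\langle z(x),\gamma\rangle^{h-2}.
\]
This is an element of $\cP$. By rotation invariance, $\E|g_\gamma(x)|^q$ equals $R_v(x)$ times a positive constant that does not depend on $x$. Averaging the inequality $\int|g_\gamma|^qd\nu\le\int|g_\gamma|^qd\mu$ over $\gamma$, we get $\int R_v\,d\nu\le\int R_v\,d\mu$.

Write $y=q(h-2)$. Integrating over $v$ and using \eqref{sigma}, \eqref{iso} and $2q\ge2$, we obtain
\[
\int\|f_{t,v}\|_{L^q(\nu)}^q\,d\tau(v)\le\eta^y\int|G(x,t)|^{2q}\,d\sigma(x)\le\eta^y\lambda .
\]
Since $h\ge4$, we have $y\ge2$ and $2qh\le4y\le3^y$. Also $12\ge4e$ and $e^{-y}\le\vv^q$. Therefore
\[
\frac{\eta^y\lambda}{M_0}=8(2qh)^d\,3^{-dy}\,12^{-y}\le8\cdot4^{-y}e^{-y}\le\tfrac12\vv^q .
\]
As $M(t)\ge M_0$, this proves (c).

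\medskip
{\bf Step 3. The Bessel bound.}

Let $q=2$. The functions $v_i\|z\|^h$ are orthonormal in $L^2(\mu)$, and $f_{t,v_i}=v_i\|z\|^hG(\cdot,t)^h$. Bessel's inequality for the function $g\,G(\cdot,t)^h$ gives
\[
\int\langle g,f_{t,v}\rangle_{L^2(\mu)}^2\,d\tau(v)\le\frac1k\int g(x)^2G(x,t)^{2}\,d\mu(x).
\]
Integrate over $t$ and apply \eqref{iso} with $\theta=\xi(x)$. The result is at most $(\lambda/k)\|g\|_{L^2(\mu)}^2$. By \eqref{beta},
\[
\frac\lambda k\le\frac{2^d\beta}{144\cdot9^d\,n}\le\frac{\beta}{12\cdot2^d\,n}=\frac13\beta M_0 .
\]
This proves (d).
\end{proof}

\begin{remark}{\rm
The claim also constrains deterministic points. For any $x_1,\dots,x_m\in X$, property (a) provides $t\in T_0$ such that $B_t$ contains at most $\frac43\beta m$ of them. By (b) and (c), the remaining points are not $\vv^{-1}$-stable. So every sampling set for $\cP$ can be made unstable by erasing at most $D(\vv)m/n$ of its points.}
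\end{remark}

\section{Deduction of Theorem \ref{Lq} and Corollaries \ref{size}, \ref{count} and \ref{norming}}

We keep the notation $\beta,T,E,\Gamma$ of Section 3.

\begin{proof}[Proof of Theorem \ref{Lq}]
Apply the claim with $\vv=1/\kappa$. Suppose that the points are $\kappa$-stable with weights $w_i$, and put $\nu=\sum_iw_i\delta_{x_i}$. If there were some $t\in E$, the lower inequality in Definition \ref{stable} and property (c) would give
\[
\vv^qM(t)\le\int\|f_{t,v}\|^q_{L^q(\nu)}\,d\tau(v)\le\tfrac12\vv^qM(t).
\]
This contradicts (b). So stability forces $E=\emptyset$, and for $D\le n$ the probability bound follows from \eqref{empty}.

If $n\ge D^2$ and $m\le n\log n/(2D)$, this bound is at most $\exp(-\sqrt n/D)<1/2$. If $n<D^2$, then $n\log n/(2D)\le n$, and fewer than $n$ points are never stable. In both cases $m_q(\mu,p,\kappa)\ge n\log n/(2D)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{size}]
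The lower bound is contained in Theorem \ref{Lq}. The general upper bound follows from Theorem \ref{CMthm}, since $\|A^TA-I\|_{\rm op}\le1/2$ implies $s_1/s_n\le\sqrt3$.

Now let $\mu$ be the product Chebyshev measure, and take $\rho=\mu$. Write $x_i=\cos\theta_i$ coordinatewise, where the $\theta_i$ are uniform on the torus $[0,2\pi)^d$. For $f\in\cP$, the function $g(\theta)=f(\cos\theta)$ has frequencies in $[-p,p]^d$. Its norm $\|g\|_2$ for the normalized measure on the torus equals $\|f\|_{L^2(\mu)}$.

Let $1\le R\le p$, and let $L$ be a positive integer to be chosen. Divide the torus into $J^d$ equal large cubes, where $J=\lceil p/R\rceil$, and divide each of them into $L^d$ equal small cubes. Let $\Omega$ be the union of the small cubes that contain some $\theta_i$. By a union bound, $\Omega$ fills at least half of every large cube, except with probability at most
\begin{equation}\label{fail}
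J^d\,2^{L^d}\exp\big(-m/(2J^d)\big).
\end{equation}
Suppose that it does. Then the periodic extension of $\Omega$ satisfies the hypothesis of Theorem \ref{kov} with side $4\pi/J$ and $\gamma=2^{-d-1}$. Apply that theorem to $g\chi$, where $\chi$ is the product over the $d$ coordinates of the function $\sin(s/2)/(s/2)$. The spectrum of $g\chi$ lies in a cube of side $2p+1$, and the periodization of $\chi^2$ is identically $1$. Hence
\[
\|g1_\Omega\|_2\ge e^{-C_dR}\|g\|_2 .
\]

Select one $\theta_i$ in each small cube of $\Omega$, give it weight $(JL)^{-d}$, and give all other points weight zero. Let $\tilde g$ be equal to $g(\theta_i)$ on the cube of each selected point and to zero off $\Omega$. Then $\|\tilde g\|_2^2=\sum_iw_if(x_i)^2$. The small cubes have side $\delta\le2\pi R/(pL)$. Taylor's formula and the bound $\|\partial^\alpha g\|_2\le p^{|\alpha|}\|g\|_2$ give
\[
\|\tilde g-g1_\Omega\|_2\le\sum_{\alpha\ne0}\frac{\delta^{|\alpha|}}{\alpha!}\|\partial^\alpha g\|_2\le\big(e^{2\pi dR/L}-1\big)\|g\|_2 .
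\]
Choose $L=L(d,R)$ so that $e^{2\pi dR/L}-1\le\frac12e^{-C_dR}$. Then
\[
\tfrac12e^{-C_dR}\|g\|_2\le\|\tilde g\|_2\le\tfrac32\|g\|_2 .
\]
After rescaling the weights, this says that the points are $3e^{C_dR}$-stable.

Take $R=C_d^{-1}\log(\kappa/3)$, which is at least $1$ for $\kappa\ge\kappa_0(d)$, and take $m=\lceil4J^d\log J^d\rceil$. Then \eqref{fail} is at most $2^{L^d}J^{-d}$, which is less than $1/2$ for $p\ge p_0(d,\kappa)$. Finally, $J\le2p/R$ and $n\ge p^d/d!$, so $m\le C_d'\,n\log n/(\log\kappa)^d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
For $t\in T$ and $f\in\cP$, independence gives
\[
\E\big[1_{\{t\in E\}}\|Af\|^2\big]=(1-\rho(B_t))^{m-1}\int_{X\setminus B_t}f^2\,d\mu .
\]
Since $\rho(B_t)\le4\beta\le1/4$, the first factor is at most $\frac43\P(t\in E)$. Apply (c) to the restriction of $\mu$ to $X\setminus B_t$, and integrate over $t\in T$. This gives $\E\tr(A^TA\Gamma)\le\frac23\vv^2\,\E\tr\Gamma$. Taking expectations in \eqref{trace} and \eqref{gamma}, we conclude that
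\[
\E\,\N_\vv(A)\ge\frac{\E\,\sigma(E)}\beta\ge\frac{(1-4\beta)^m}{2\beta}\ge\frac nDe^{-Dm/n}.
\]

For the upper bound we use the method of \cite{AW}. With the stated choice of $\rho$, the matrix $\frac mnA^TA$ is a sum of $m$ independent rank one orthogonal projections $\Pi_i$ with $\E\,\Pi_i=I/n$. Thus $\E e^{-\Pi_i}=(1-(1-e^{-1})/n)I$. Repeated use of the Golden--Thompson inequality yields
\[
\E\tr\exp\Big(-\frac mnA^TA\Big)\le ne^{-(1-e^{-1})m/n}.
\]
Each singular value not exceeding $1/2$ contributes at least $e^{-m/(4n)}$ to the trace. It remains to note that $1-e^{-1}-1/4>1/3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{norming}]
Let $\mu$ be any probability measure with support $S$. Then $S\subset X$ and $\dim\cP=n$. As $q\to\infty$, the norm $\|f\|_{L^q(\mu)}$ increases to $\max_S|f|$. By Dini's theorem the convergence is uniform on the unit sphere of $\cP$. So we can fix $q$ such that $m^{-1/q}\ge2^{-1/2}$ and $\|f\|_{L^q(\mu)}\ge2^{-1/2}\max_S|f|$ for all $f\in\cP$.

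Take $w_i=2^{-q/2}/m$. For a norming sample and every $f\in\cP$,
\[
\frac{\|f\|_{L^q(\mu)}}{2\kappa}\le\frac12\max_i|f(x_i)|\le\Big(\sum_iw_i|f(x_i)|^q\Big)^{1/q}\le\|f\|_{L^q(\mu)}.
\]
Such a sample is therefore $2\kappa$-stable in $L^q(\mu)$, and Theorem \ref{Lq} applies.
\end{proof}

\appendix
\section{Proof of Lemma \ref{hilbert}}

\begin{proof}
Order the monomials by degree, and lexicographically within each degree. This order is preserved under multiplication by a monomial. Call an exponent $\alpha$ standard if the restriction of $x^\alpha$ to $Y$ is not a linear combination of restrictions of smaller monomials. The standard monomials of degree at most $j$ form a basis of $\cP_j(Y)$.

If $\alpha$ is not standard, then multiplying the corresponding relation by $x^{\alpha'}$ shows that $\alpha+\alpha'$ is not standard. So the set of standard exponents is closed under decreasing coordinates. Consequently the map
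\[
\alpha\mapsto\big(\lfloor\alpha_1/r\rfloor,\dots,\lfloor\alpha_d/r\rfloor\big)
\]
sends standard exponents of degree at most $j$ to standard exponents of degree at most $\lfloor j/r\rfloor$. Each exponent has at most $r^d$ preimages, and the lemma follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALPT} R. Adamczak, A. E. Litvak, A. Pajor and N. Tomczak-Jaegermann, Quantitative estimates of the convergence of the empirical covariance matrix in log-concave ensembles, \emph{J. Amer. Math. Soc.} 23 (2010).

\bibitem{AW} R. Ahlswede and A. Winter, Strong converse for identification via quantum channels, \emph{IEEE Trans. Inform. Theory} 48 (2002).

\bibitem{Bar} F. Barthe, On a reverse form of the Brascamp--Lieb inequality, \emph{Invent. Math.} 134 (1998).

\bibitem{BSS} J. Batson, D. A. Spielman and N. Srivastava, Twice-Ramanujan sparsifiers, \emph{SIAM J. Comput.} 41 (2012).

\bibitem{BO} R. J. Berman and J. Ortega-Cerd\`a, Sampling of real multivariate polynomials and pluripotential theory, \emph{Amer. J. Math.} 140 (2018).

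\bibitem{CP} X. Chen and E. Price, Active regression via linear-sample sparsification, \emph{Proc. Conference on Learning Theory}, 2019.

\bibitem{CDL} A. Cohen, M. A. Davenport and D. Leviatan, On the stability and accuracy of least squares approximations, \emph{Found. Comput. Math.} 13 (2013).

\bibitem{CM} A. Cohen and G. Migliorati, Optimal weighted least-squares methods, \emph{SMAI J. Comput. Math.} 3 (2017).

\bibitem{DC} M. Dolbeault and A. Cohen, Optimal pointwise sampling for $L^2$ approximation, \emph{J. Complexity} 68 (2022).

\bibitem{Don} S. K. Donaldson, Some numerical results in complex differential geometry, \emph{Pure Appl. Math. Q.} 5 (2009).

\bibitem{For} J. Forster, A linear lower bound on the unbounded error probabilistic communication complexity, \emph{J. Comput. System Sci.} 65 (2002).

\bibitem{HD} J. Hampton and A. Doostan, Coherence motivated sampling and convergence analysis of least squares polynomial chaos regression, \emph{Comput. Methods Appl. Mech. Engrg.} 290 (2015).

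\bibitem{Horn} A. Horn, A characterization of unions of linearly independent sets, \emph{J. London Math. Soc.} 30 (1955).

\bibitem{KM} V. Koltchinskii and S. Mendelson, Bounding the smallest singular value of a random matrix without concentration, \emph{Int. Math. Res. Not.} (2015).

\bibitem{Kov} O. Kovrijkine, Some results related to the Logvinenko--Sereda theorem, \emph{Proc. Amer. Math. Soc.} 129 (2001).

\bibitem{LT} I. Limonova and V. Temlyakov, On sampling discretization in $L_2$, \emph{J. Math. Anal. Appl.} 515 (2022).

\bibitem{Mar} J. Marzo, Marcinkiewicz--Zygmund inequalities and interpolation by spherical harmonics, \emph{J. Funct. Anal.} 250 (2007).

\bibitem{OS} J. Ortega-Cerd\`a and J. Saludes, Marcinkiewicz--Zygmund inequalities, \emph{J. Approx. Theory} 145 (2007).

\bibitem{PX} P. Petrushev and Y. Xu, Localized polynomial frames on the interval with Jacobi weights, \emph{J. Fourier Anal. Appl.} 11 (2005).

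\bibitem{Rado} R. Rado, A combinatorial theorem on vector spaces, \emph{J. London Math. Soc.} 37 (1962).

\bibitem{RS} A. Reznikov and E. B. Saff, The covering radius of randomly distributed points on a manifold, \emph{Int. Math. Res. Not.} (2016).

\bibitem{Rud} M. Rudelson, Random vectors in the isotropic position, \emph{J. Funct. Anal.} 164 (1999).

\bibitem{SV} N. Srivastava and R. Vershynin, Covariance estimation for distributions with $2+\varepsilon$ moments, \emph{Ann. Probab.} 41 (2013).

\bibitem{Welch} L. R. Welch, Lower bounds on the maximum cross correlation of signals, \emph{IEEE Trans. Inform. Theory} 20 (1974).

\end{thebibliography}

\end{document}
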